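\documentclass[11pt]{amsart}

\usepackage{amssymb, bbm, tikz-cd}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=magenta]{hyperref}
\usepackage[letterpaper,margin=0.9in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremintr}{Theorem}
\renewcommand{\thetheoremintr}{\Alph{theoremintr}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarkintr}[theoremintr]{Remark}

\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Krk}{\mathrm{K}_{\mathrm{rk}=0}}
\newcommand{\KSLrk}{\mathrm{K}^{\mathrm{SL}}_{\mathrm{rk}=0}}
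\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\sph}{\mathbbm{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\etatop}{\eta_{\mathrm{top}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[A short computation of the geometric diagonal of MSL]{A short computation of the geometric diagonal of the special linear algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a local Dedekind domain whose residue field has exponential characteristic $e\neq 2$. Zolotarev proved that, after inverting $e$, the ring $\pi_{2*,*}(\MSL)$ over $k$ is a fiber product of $\pi_{2*}(\MSU)$ and a polynomial ring over the Witt ring of $k$. We give a short proof of this theorem. It rests on two facts: the cofiber $\MSL/\eta$ is a retract of $\MGL$ over the integers, and over the complex numbers an element of $\pi_{2*,*}(\MSL)$ that is divisible by $\eta$ is annihilated by $\eta$. The proof computes no cohomological operations and uses no characteristic numbers.
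\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conner and Floyd \cite{CF} found the torsion in the special unitary cobordism ring by placing an intermediate theory between $\MSU$ and $\MU$. In the language of spectra this theory is the cofiber $\MSU/\etatop$ of the Hopf element. It is accessible because it is a direct summand of $\MU$; see \cite{Sto,CP23}. One outcome of their work is that the odd homotopy groups of $\MSU$ are elementary abelian $2$-groups, and occur only in degrees $8m+1$.

The algebraic counterparts of $\MU$ and $\MSU$ are the spectrum $\MGL$ of Voevodsky \cite{Voe98} and the spectrum $\MSL$ of Panin and Walter \cite{PW22}. Over a field or a discrete valuation ring, and away from the residue characteristic, the geometric diagonal $\pi_{2*,*}(\MGL)$ is the Lazard ring. This is due to Hopkins and Morel, Hoyois \cite{Hoy15} and Spitzweck \cite{Spi20}. For $\MSL$ the quadratic forms over the base enter the answer. Yakerson \cite{Yak21} treated degree zero, and Levine, Yang and Zhao \cite{LYZ} studied the $\eta$-completion away from $2$. Bachmann and Hopkins \cite{BHop} and Bachmann \cite{Bac22} computed the $\eta$-periodization.

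The whole ring $\pi_{2*,*}(\MSL)$, away from the residue characteristic, was determined by Zolotarev \cite{Zol}. His methods have since been applied to the slices of $\MSL$ \cite{NRZ} and to metalinear cobordism \cite{NZ}. The purpose of this paper is to prove his theorem, in the same generality, by a much shorter argument.

\subsection{Overview of results}
Let $\I_\MSL(k)\subset\pi_{2*,*}(\MSL_k)$ be the sum of the subgroups $\eta\cdot\pi_{2n-1,n-1}(\MSL_k)$ over all $n$ divisible by $4$.

\begin{theoremintr}[{Zolotarev \cite[Theorem D]{Zol}; proved in \S\ref{subsec:pullback}}]\label{thm:A}
Let $k$ be a local Dedekind domain whose residue field has exponential characteristic $e\neq2$. There is a canonical isomorphism $\pi_{0,0}(\MSL)[1/e]\cong\GW(k)[1/e]$, which makes $\pi_{2*,*}(\MSL)[1/e]$ a graded $\GW(k)$-algebra.
\begin{enumerate}
\item The subgroup $\I_\MSL(k)[1/e]$ is an ideal, namely the ideal generated by $\I(k)\subset\GW(k)$. Letting $\GW(k)$ act on $\pi_{2*}(\MSU)$ through the rank, we have an isomorphism of graded $\GW(k)$-algebras
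\[ \bigl(\pi_{2*,*}(\MSL)/\I_\MSL(k)\bigr)[1/e]\cong\pi_{2*}(\MSU)[1/e]. \]
For $k=\C$ it is given by the Betti realization.
\item This isomorphism fits into a cartesian square of graded $\GW(k)$-algebras
\[\begin{tikzcd}
{\pi_{2*,*}(\MSL)[1/e]} \arrow[r, two heads] \arrow[d, two heads] & {\pi_{2*}(\MSU)[1/e]} \arrow[d, two heads] \\
{\W(k)[1/e][y_4,y_8,\dots]} \arrow[r, two heads, "\overline{\mathrm{rk}}"] & {\Z/2[y_4,y_8,\dots].}
\end{tikzcd}\]
Here $y_n$ has bidegree $(2n,n)$, and the kernels of the vertical maps are the annihilators of $\eta$ and of $\etatop$.
\end{enumerate}
\end{theoremintr}

The first ingredient of the proof holds integrally and over any base.

\begin{theoremintr}[Theorem \ref{thm:retract}]\label{thm:B}
The $\MSL$-module $\MSL/\eta$ is a retract of $\MGL$ over $\Spec(\Z)$.
\end{theoremintr}

A retract of zero is zero, and a retract of an isomorphism is an isomorphism. So $\MSL/\eta$ inherits from $\MGL$ a vanishing range, and also the invariance of the geometric diagonal under base change and Betti realization. This is all we need to know about its homotopy groups.

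The second ingredient is the vanishing of $\eta^2\cdot\pi_{2n-1,n-1}(\MSL)$ over $\C$ (Proposition \ref{prop:complex}). It comes down to the fact that Witt classes on a smooth variety lift to Grothendieck--Witt classes. With these two ingredients, a diagram chase shows that the annihilator of $\eta$ in $\pi_{2*,*}(\MSL)[1/e]$ is the same as in topology, and Theorem \ref{thm:A} follows.

\begin{remarkintr}
The computations that we quote are stated in Appendix \ref{appendix}. The proof in \cite{Zol} relies on all of them as well, and we assume no result of \cite{Zol}. The following parts of that proof are not needed here.
\begin{enumerate}
\item Theorem \ref{thm:B} replaces the construction of the $c_1$-spherical Thom spectrum $\mathrm{MWL}$, the Wall Grassmannians and their cohomology, and the computation of the cofiber of $\mathrm{MWL}\to\MGL$. It also replaces the identification of two operations on $\MGL$ and the study of their action on homotopy groups and slices.
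\item Proposition \ref{prop:complex} is obtained in \cite[\S6.1]{Zol} from Pontryagin numbers in hermitian K-theory, the relation $\eta^2\etatop=12\nu$, and the action of $\etatop$ on the coefficients of $\KQ$. Our argument uses none of these.
\item We do not introduce the algebraic Conner--Floyd homology, and do not determine the kernel and the image of $\pi_{2n,n}(\MSL)\to\pi_{2n,n}(\MGL)$ for each residue of $n$ modulo $4$.
\end{enumerate}
\end{remarkintr}

\begin{remarkintr}
Several ideas are borrowed. From \cite{Zol} we keep the general plan: use the cofiber sequence of $\eta$, compare $k$ with $\C$ by base change, and obtain the square from two ideals with zero intersection. Lemma \ref{lem:free} is \cite[Theorem 1.1]{Nan23} and \cite[Corollary 3.3]{Zol}, and we follow the latter proof. Proposition \ref{prop:mod_torsion} is part of \cite[Theorem C]{Zol}, and is deduced from the vanishing range as it is there. Detection of $\eta$-periodic classes in $\KW$-homology comes from \cite{BHop} and is also used in \cite[\S5.2]{Zol}.

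The retraction of Theorem \ref{thm:B} is a motivic version of the projections of Conner--Floyd and Stong (see \cite{CP23}), and the map $\partial$ below is their operation of dualizing the determinant. A motivic splitting over some bases is announced without proof in \cite[Remark B]{Zol}.
\end{remarkintr}

\subsection{Organization}
Section \ref{sec:retract} proves Theorem \ref{thm:B}. Section \ref{sec:eta} contains the two statements that depend on $\eta$-periodic homotopy theory. Section \ref{sec:comparison} compares $\MSL$ with $\MSU$ and proves Theorem \ref{thm:A}. Appendix \ref{appendix} lists the quoted results.

\subsection{Table of notation}
A local Dedekind domain is a field or a discrete valuation ring.

\begin{center}
\begin{tabular}{l|l}
$\SH(S)$, $\sph$ & stable motivic $\infty$-category over $S$ and its unit \\
$\Th_X(E)$ & suspension spectrum of the Thom space of a vector bundle $E\to X$ \\
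$\eta$, $\etatop$ & motivic and topological Hopf elements \\
$\pi_n(\mathcal E)$, $\mathcal E$ $\eta$-periodic & any of the groups $\pi_{n+t,t}(\mathcal E)$, identified by powers of $\eta$ \\
$\KGL$, $\KQ$ & algebraic and hermitian K-theory spectra \\
$\KW$, $\kw$ & $\KQ[\eta^{-1}]$ and its connective cover \\
$\GW(-)$, $\W(-)$, $\I(-)$ & Grothendieck--Witt ring, Witt ring, fundamental ideal \\
$\mathbb L$, $p(m)$ & Lazard ring, number of partitions of $m$
\end{tabular}
\end{center}

\section{The cofiber of \texorpdfstring{$\eta$}{eta} as a retract of \texorpdfstring{$\MGL$}{MGL}}\label{sec:retract}

In this section the base is $\Spec(\Z)$. We show that the boundary map of $\MSL/\eta$ extends to $\MGL$ (Lemma \ref{lem:extension}), and then produce a retraction by a formal argument (Theorem \ref{thm:retract}).

\subsection{Recollection on Thom spectra}
Let $\Krk$ be the rank zero part of the K-theory presheaf $\K$ on smooth schemes, and let $\KSLrk$ be the fiber of $\det\colon\Krk\to\Pic$. The motivic Thom functor of \cite[\S16]{BH21} is a symmetric monoidal functor from presheaves over $\K$ to motivic spectra. It inverts motivic equivalences \cite[Proposition 16.9, Remark 16.11]{BH21}. It takes $\KSLrk\to\Krk$ to the map of $\mathbb E_\infty$-rings $\MSL\to\MGL$; see \cite[Theorem 16.13, Example 16.22]{BH21} and \cite[Example 3.3.4]{EHKSY}. In particular, a rank $l$ bundle $E\to X$ with trivialized determinant has a natural Thom class $\Th_X(E)\to\Sigma^{2l,l}\MSL$. For the trivial bundle over the base this class is the unit.

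Put $T_N=\Sigma^{-2,-1}\Th_{\Proj^N}(\struct(-1))$ for $N=1,\infty$.

\begin{lemma}\label{lem:free}
The canonical map $T_\infty\to\MGL$ extends to an equivalence of $\MSL$-modules $\MSL\wedge T_\infty\cong\MGL$.
\end{lemma}
\begin{proof}
The determinant is a map of presheaves of grouplike $\mathbb E_\infty$-spaces, and as a map of presheaves it has the section $L\mapsto[L]-1$. Hence addition is an equivalence $\KSLrk\times\Pic\to\Krk$. The map $\Proj^\infty\to\Pic$ classifying $\struct(-1)$ is a motivic equivalence. So $\KSLrk\times\Proj^\infty\to\Krk$ is a motivic equivalence over $\K$, and we apply the Thom functor to it.
\end{proof}

The complement of the zero section of $\struct(-1)\to\Proj^1$ is $\A^2\setminus0$, and its projection to $\Proj^1$ is the Hopf map. Therefore $T_1=\sph/\eta$, with the bottom cell given by the zero section. The inclusion $\struct(-1)\subset\struct^2$ defines a map of pairs $(\struct(-1),\A^2\setminus0)\to(\A^2,\A^2\setminus0)$ that is the identity on $\A^2\setminus0$. Since $\A^2$ is contractible, the boundary map of $\sph/\eta$ is the $(2,1)$-desuspension of
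\begin{equation}\label{eq:boundary}
\Th_{\Proj^1}(\struct(-1))\to\Th_{\Proj^1}(\struct^2)\to\Th_{\Spec(\Z)}(\struct^2)=\Sigma^{4,2}\sph.
\end{equation}
Smashing with $\MSL$ gives a cofiber sequence of $\MSL$-modules
\begin{equation}\label{eq:cofiber}
\Sigma^{1,1}\MSL\xrightarrow{\eta}\MSL\xrightarrow{j}\MSL/\eta\xrightarrow{d}\Sigma^{2,1}\MSL.
\end{equation}
By Lemma \ref{lem:free}, the map $T_1\to T_\infty$ induces an $\MSL$-linear map $i\colon\MSL/\eta\to\MGL$. The element $u=ij(1)\in\pi_{0,0}(\MGL)$ is the restriction to $\Proj^1$ of the canonical orientation of $\MGL$, so it is a unit.

\subsection{Construction of the retraction}

\begin{lemma}\label{lem:extension}
There is an $\MSL$-linear map $\partial\colon\MGL\to\Sigma^{2,1}\MSL$ such that $\partial i=d$.
\end{lemma}
\begin{proof}
The inclusion of the first summand and the Thom class give a map
\[ \theta\colon\Th_{\Proj^\infty}(\struct(-1))\to\Th_{\Proj^\infty}(\struct(-1)\oplus\struct(1))\to\Sigma^{4,2}\MSL. \]
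Using Lemma \ref{lem:free}, let $\partial$ be the $\MSL$-linear extension of $\Sigma^{-2,-1}\theta$. We have to show that $\theta|_{\Proj^1}$ is \eqref{eq:boundary} followed by the unit of $\MSL$.

On $\Proj^1$ we have the tautological extension $0\to\struct(-1)\to\struct^2\to\struct(1)\to0$, with second map $v\mapsto\det(-,v)$. Over $\Proj^1\times\A^1$, pull it back along the map $t\colon\struct(1)\to\struct(1)$, where $t$ is the coordinate on $\A^1$. The result is an extension $E$ of $\struct(1)$ by $\struct(-1)$, so $\det E$ is trivialized. It restricts to $\struct(-1)\oplus\struct(1)$ at $t=0$, and to $\struct^2$ with its standard trivialization at $t=1$. Hence
\[ \Th_{\Proj^1\times\A^1}(\struct(-1))\to\Th_{\Proj^1\times\A^1}(E)\to\Sigma^{4,2}\MSL \]
is the required homotopy.
\end{proof}

\begin{theorem}\label{thm:retract}
The map $i\colon\MSL/\eta\to\MGL$ has an $\MSL$-linear left inverse.
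\end{theorem}
\begin{proof}
We work in the homotopy category of $\MSL$-modules and use \eqref{eq:cofiber} three times. The element $\eta$ is zero in the $\MSL$-algebra $\MGL$, so multiplication by $\eta$ is null on the module $\MGL$. It commutes with $\partial$, so $\eta\partial=0$. Hence $\partial=dr_0$ for some $r_0\colon\MGL\to\MSL/\eta$. By Lemma \ref{lem:extension} we have $d(r_0i-\id)=0$, hence
\[ r_0i-\id=ja\quad\text{for some } a\colon\MSL/\eta\to\MSL. \]
The element $aj(1)\in\pi_{0,0}(\MSL)$ is annihilated by $\eta$, because $j(1)$ is. Hence $aj(1)=d(w)$ for some $w\in\pi_{2,1}(\MSL/\eta)$.

Let $b\colon\MGL\to\MSL$ be multiplication by $u^{-1}i(w)\in\pi_{2,1}(\MGL)$ followed by $\Sigma^{-2,-1}\partial$. Then $bij(1)=b(u)=\partial i(w)=aj(1)$, which means that $(a-bi)j=0$. For $r=r_0-jb$ we get
\[ ri-\id=j(a-bi),\qquad (ri-\id)^2=j(a-bi)j(a-bi)=0. \]
Thus $ri$ is invertible, and $(ri)^{-1}r$ is a left inverse of $i$.
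\end{proof}

\section{Multiplication by \texorpdfstring{$\eta$}{eta} on the geometric diagonal}\label{sec:eta}

In this section we identify the quotient of the geometric diagonal by the annihilator of $\eta$ (Proposition \ref{prop:mod_torsion}). Then we show that over $\C$ the multiples of $\eta$ vanish in this quotient (Proposition \ref{prop:complex}).

\begin{proposition}\label{prop:mod_torsion}
Let $A$ be a local Dedekind domain whose residue field has exponential characteristic $e\neq2$. Then the ring homomorphism
\[ \pi_{2*,*}(\MSL_A)[1/e]\to\pi_{2*,*}(\MSL_A[\eta^{-1}])[1/e]=\W(A)[1/e][y_4,y_8,\dots] \]
is surjective, and its kernel is the annihilator of $\eta$.
\end{proposition}
\begin{proof}
The target is described by Theorem \ref{app:periodic}. Invert $e$. By Theorems \ref{thm:retract} and \ref{app:mgl}, we have $\pi_{s,t}(\MSL/\eta)=0$ for $s<2t$. So in the exact sequence
\[ \pi_{s+2,t+1}(\MSL/\eta)\to\pi_{s,t}(\MSL)\xrightarrow{\eta}\pi_{s+1,t+1}(\MSL)\to\pi_{s+1,t+1}(\MSL/\eta) \]
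the middle map is surjective for $s=2t$ and bijective for $s<2t$. Now pass to the colimit along $\eta$.
\end{proof}

\begin{proposition}\label{prop:complex}
Over $\C$ we have $\eta^2\cdot\pi_{2n-1,n-1}(\MSL)=0$ for all $n$.
\end{proposition}
\begin{proof}
Suppose that $z\in\pi_{2n-1,n-1}(\MSL)$ and $\eta^2z\neq0$. By Proposition \ref{prop:mod_torsion}, the element $\eta z$ is nonzero in $\pi_n(\MSL[\eta^{-1}])$, and $4$ divides $n$. Parts (1) and (2) of Theorem \ref{app:witt} give an exact sequence
\[ 0=\kw_{n-3}(\MSL)\to\pi_n(\MSL[\eta^{-1}])\to\kw_n(\MSL), \]
and show that $\kw_*(\MSL)$ embeds into $\kw_*(\MSL)[\beta^{-1}]=\KW_*(\MSL)$. So $\eta z$ is nonzero in $\KW_*(\MSL)$.

The spectrum $\MSL$ is a filtered colimit of spectra $Y=\Sigma^{-2l,-l}\Th_X(\gamma)$ \cite[\S4]{PW22}. Here $\gamma$ is the tautological rank $l$ bundle on a finite Grassmannian $\Gr$, and $X$ is the complement of the zero section of $\det\gamma$. Lift $z$ to an element $z'\in\pi_{2n-1,n-1}(Y)$ for one such $Y$. Then $\eta z'$ is nonzero in $\KW_*(Y)$.

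By the Schubert stratification and homotopy purity, the Thom spectrum of any vector bundle on $\Gr$ is built from finitely many spheres. The same holds for $Y$, by the cofiber sequence $\Th_X(\gamma)\to\Th_\Gr(\gamma)\to\Th_\Gr(\gamma\oplus\det\gamma)$. Since $\pi_*(\KW)=\Z/2[\beta^{\pm1}]$ is a graded field, induction on cells shows that $\KW^*(Y)$ is the dual of $\KW_*(Y)$. So there is a map $\xi\colon Y\to\Sigma^{2n,n}\KW$ with
\[ \xi(\eta z')=1\in\pi_{0,0}(\KW). \]

As $Y$ is compact, $\xi$ comes from $\KQ^{2n-s,n-s}(Y)$ for some $s\geq0$. If $s>0$, then by Theorem \ref{app:witt}(3) the obstruction to lowering $s$ by one lies in $\KGL^{2n-s,n-s}(Y)$. By the Thom isomorphism this group is $\K_{-s}(X)$, which is zero because $X$ is smooth. Hence $\xi$ lifts to a map $\tilde\xi\colon Y\to\Sigma^{2n,n}\KQ$. The element $\tilde\xi(\eta z')\in\pi_{0,0}(\KQ)=\GW(\C)$ is a multiple of $\eta$, so its rank is zero, again by Theorem \ref{app:witt}(3). The rank is injective on $\GW(\C)$, so $\tilde\xi(\eta z')=0$. This contradicts $\xi(\eta z')=1$.
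\end{proof}

\section{Comparison with \texorpdfstring{$\MSU$}{MSU} and the pullback square}\label{sec:comparison}

In this section we show that the annihilator of $\eta$ does not depend on the base (Proposition \ref{prop:rigidity}) and deduce Theorem \ref{thm:A}. We fix $k$ and $e$ as in that theorem and put $\Lambda=\Z[1/e]$. \emph{From now on $e$ is inverted in all abelian groups}, including $\GW(-)$, $\W(-)$ and $\I(-)$.

\subsection{Rigidity of the \texorpdfstring{$\eta$}{eta}-torsion}
Let $k_0=\mathbb Q$ if $e=1$ and $k_0=\Z_{(e)}$ otherwise. This local Dedekind domain maps uniquely to $k$ and to $\C$. Consider the diagram
\begin{equation}\label{eq:zigzag}
k\longleftarrow k_0\longrightarrow\C\longrightarrow\tp,
\end{equation}
in which the first two arrows stand for base change and the last one for the Betti realization. These functors are exact and symmetric monoidal. They respect $\eta$, the ring map $\MSL\to\MGL$, and the orientation of $\MGL$. At the vertex $\tp$ we read $\MSL$, $\MGL$, $\eta$ and $\pi_{s,t}$ as $\MSU$, $\MU$, $\etatop$ and $\pi_s$.

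For each vertex $A$ of \eqref{eq:zigzag} put
\[ R(A)=\pi_{2*,*}(\MSL_A),\qquad V(A)=\pi_{2*,*}(\MSL_A/\eta). \]
Let $J(A)\subset R(A)$ be the annihilator of $\eta$, and let $Q(A)=R(A)/J(A)$. Let $\ia(A)$ be the kernel of $\varepsilon\colon R_0(A)\to\pi_{0,0}(\MGL_A)=\Lambda$. We omit $A$ when it is clear. The cofiber sequence \eqref{eq:cofiber} gives natural exact sequences of $R_0$-modules
\begin{equation}\label{eq:exact}
\pi_{2n-1,n-1}(\MSL)\xrightarrow{\eta}R_n\xrightarrow{j}V_n\xrightarrow{d}J_{n-1}\to0.
\end{equation}
For $A\neq\tp$ we have $Q(A)=\W(A)[y_4,y_8,\dots]$ by Proposition \ref{prop:mod_torsion}. Base change preserves the classes $y_n$, since they are defined over $\Z[1/2]$.

\begin{lemma}\label{lem:V}
Each arrow of \eqref{eq:zigzag} induces a bijection on $V$ and a surjection on $J$. At each vertex, $\ia$ annihilates $V$ and $J$.
\end{lemma}
\begin{proof}
Each arrow preserves the formal group law, so it induces a bijection on $\pi_{2*,*}(\MGL)$ by Theorems \ref{app:mgl} and \ref{app:top}(1). The retraction of Theorem \ref{thm:retract} is defined over $\Z$. Hence the map on $V$ is a retract of this bijection, and is bijective. Moreover, $i$ embeds $V$ as an $R_0$-submodule into $\pi_{2*,*}(\MGL)$, on which $\ia$ acts by zero. The claims about $J$ follow from \eqref{eq:exact}.
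\end{proof}

\begin{lemma}\label{lem:Q}
The Betti realization $Q(\C)\to Q(\tp)$ is bijective.
\end{lemma}
\begin{proof}
Let $x\in R_n(\C)$ have realization in $J(\tp)$. We show that $x\in J(\C)$. Since $J(\C)\to J(\tp)$ is onto, we may assume that the realization of $x$ is zero. Then $j(x)=0$ by Lemma \ref{lem:V}. So $x$ is a multiple of $\eta$, and $\eta x=0$ by Proposition \ref{prop:complex}. We obtain injections
\[ Q_n(\C)\hookrightarrow Q_n(\tp)\xrightarrow{\ \etatop\ }\pi_{2n+1}(\MSU). \]
The first group is the degree $n$ part of $\Z/2[y_4,y_8,\dots]$. By Theorem \ref{app:top}(2) the last group has the same finite order.
\end{proof}

\begin{proposition}\label{prop:rigidity}
Each arrow $f\colon A\to B$ of \eqref{eq:zigzag} induces a bijection $J(A)\to J(B)$. The Betti realization $R(\C)\to R(\tp)$ is an isomorphism of rings.
\end{proposition}
\begin{proof}
The image of $Q(A)$ generates $Q(B)$ as an $R_0(B)$-module. For the first two arrows this holds because the image contains the monomials in the $y_n$, and for the last one by Lemma \ref{lem:Q}. Since $J(A)\to J(B)$ is onto, it follows that $R(B)=R_0(B)\cdot f(R(A))$. But $R_0(B)$ acts on $V(B)$ through $\Lambda$, so $j(R(B))=f(j(R(A)))$. Hence the bijection $V(A)\to V(B)$ induces a bijection on the cokernels of $j$. By \eqref{eq:exact} this is the first claim. The second follows from the first and Lemma \ref{lem:Q}.
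\end{proof}

\subsection{The pullback square}\label{subsec:pullback}
If $\mathfrak b$ and $\mathfrak c$ are two-sided ideals of a ring $P$, then
\begin{equation}\label{eq:ideals}
\mathfrak b\cap\mathfrak c=0\quad\Longrightarrow\quad P\cong P/\mathfrak b\times_{P/(\mathfrak b+\mathfrak c)}P/\mathfrak c.
\end{equation}
We apply this first in degree zero and then to the whole diagonal.

\begin{lemma}\label{lem:degree_zero}
Let $A$ be $k$, $k_0$ or $\C$. There is a unique ring isomorphism $R_0(A)\cong\GW(A)$ under which $\varepsilon$ is the rank and $R_0(A)\to Q_0(A)=\W(A)$ is the projection. In particular, $\ia(A)$ maps isomorphically onto $\I(A)\subset\W(A)$.
\end{lemma}
\begin{proof}
We have $R_0(\tp)=\Lambda$ and $Q_0(\tp)=\Z/2$, so $J_0(\tp)=2\Lambda$. By Proposition \ref{prop:rigidity}, the map $\varepsilon$ therefore takes $J_0(A)$ isomorphically onto $2\Lambda$. Thus $\ia\cap J_0=0$ and $R_0/(\ia+J_0)=\Z/2$, and \eqref{eq:ideals} gives $R_0(A)\cong\Lambda\times_{\Z/2}\W(A)$. The ring map $\W(A)\to\Z/2$ that occurs here is the rank modulo $2$, because the forms of rank one are units and span $\W(A)$. This fiber product is $\GW(A)$, since the kernel of $\GW(A)\to\W(A)$ is spanned by the hyperbolic plane.
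\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:degree_zero} provides the $\GW(k)$-algebra structure. Let $A$ be $k$, $k_0$ or $\C$, and choose homogeneous lifts $m_\alpha\in R$ of the monomials in the $y_n$. Then $R=J+\sum_\alpha R_0m_\alpha$. As $\ia J=0$, we get $\ia R=\sum_\alpha\ia m_\alpha$. By Lemma \ref{lem:degree_zero}, this ideal maps isomorphically onto $\I(A)[y_4,y_8,\dots]\subset Q$. Hence $\ia R\cap J=0$, and there is an exact sequence
\[ 0\to J\to R/\ia R\to\Z/2[y_4,y_8,\dots]\to0 \]
compatible with base change. Note that $\ia(\C)\cong\I(\C)=0$. Proposition \ref{prop:rigidity} and the five lemma now give isomorphisms of graded rings
\begin{equation}\label{eq:chain}
(R/\ia R)(k)\xleftarrow{\ \simeq\ }(R/\ia R)(k_0)\xrightarrow{\ \simeq\ }R(\C)\xrightarrow{\ \simeq\ }\pi_{2*}(\MSU),
\end{equation}
which carry the image of $J(k)$ onto the annihilator of $\etatop$. The ring $\GW(k)$ acts on the first term through $R_0/\ia$, that is, through the rank. For $k=\C$ the first two arrows are the same map, so the composite is the Betti realization.

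Applying \eqref{eq:ideals} to the ideals $J$ and $\ia R$ of $R(k)$, we obtain the cartesian square of part (2). Its corners are quotients of $R(k)$, so it is a square of surjections of graded $\GW(k)$-algebras.

It remains to prove that $\ia R=\I_\MSL(k)$. Both sides vanish in degrees not divisible by $4$, so let $4$ divide $n$. Since $\ia V=0$, the map $j$ factors through a map $(R/\ia R)_n(k)\to V_n(k)$. By \eqref{eq:chain} and Lemma \ref{lem:V}, this map is isomorphic to $j\colon R_n(\tp)\to V_n(\tp)$. The latter is injective, because $\pi_{2n-1}(\MSU)=0$ by Theorem \ref{app:top}(2). So $(\ia R)_n$ is the kernel of $j$ on $R_n(k)$, which is $\eta\cdot\pi_{2n-1,n-1}(\MSL_k)$ by \eqref{eq:exact}.
\end{proof}

\begin{remark}
In \cite{Zol} the $\GW(k)$-algebra structure is defined by the orientation $\MSL\to\KQ$. This gives the same structure. Indeed, the induced map $R_0(k)\to\GW(k)$ lifts the map to $\W(k)$. Its composite with the rank kills $\ia=\eta\cdot\pi_{-1,-1}(\MSL)$, and so equals $\varepsilon$.
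\end{remark}

\appendix
\section{Results quoted from the literature}\label{appendix}

In this appendix we state the known computations used above. No integer is inverted unless this is indicated.

\subsection{Motivic results}

\begin{theorem}[Hopkins--Morel, Hoyois, Spitzweck]\label{app:mgl}
Let $A$ be a local Dedekind domain whose residue field has exponential characteristic $e$. Then the map $\mathbb L[1/e]\to\pi_{2*,*}(\MGL_A)[1/e]$ classifying the formal group law is an isomorphism, and $\pi_{s,t}(\MGL_A)[1/e]=0$ for $s<2t$.
\end{theorem}
\begin{proof}
For fields and in mixed characteristic, the first claim is \cite[Proposition 8.2]{Hoy15} and \cite[Theorem 6.7]{Spi20}. The second is read off the same convergent slice spectral sequence; see \cite[\S8]{Hoy15} and \cite[Theorem 3.1, Corollary 6.2]{Spi20}. Its terms in bidegree $(s,t)$ are $H^{2q-s}(A,\Z(q-t))\otimes\mathbb L_q[1/e]$, and $H^a(A,\Z(b))$ vanishes for $b<0$ and for $a>b$ \cite[Corollary 4.4]{Gei04}. An equicharacteristic discrete valuation ring is, by Popescu's theorem, a filtered colimit of local rings of smooth varieties over a field. The results of \cite[\S8]{Hoy15} apply to these rings, and both claims pass to the colimit.
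\end{proof}

\begin{theorem}[Bachmann--Hopkins, Bachmann]\label{app:periodic}
There are classes $y_n\in\pi_{2n,n}(\MSL_{\Z[1/2]}[\eta^{-1}])$, $n=4,8,\dots$, such that for every local Dedekind domain $A$ containing $1/2$ we have, naturally in $A$,
\[ \pi_{2*,*}(\MSL_A[\eta^{-1}])=\W(A)[y_4,y_8,\dots]. \]
\end{theorem}
\begin{proof}
This is \cite[Theorem 8.8]{BHop} and \cite[Proposition 5.6]{Bac22}, where the generators are indexed differently and the result is stated for Nisnevich homotopy sheaves. The statement for groups follows by descent, since $\Spec(A)$ has dimension at most one, $H^0(A,\underline\W)=\W(A)$ and $H^1(A,\underline\W)=0$. (Descent for $\KW$ identifies these two groups with the Balmer--Witt groups $\W^0(A)$ and $\W^1(A)$, for which see \cite[Theorem 1.5.22]{Bal05}.)
\end{proof}

\begin{theorem}\label{app:witt}
The following holds in $\SH(\C)$.
\begin{enumerate}
\item The unit map of $\kw$ fits into a cofiber sequence $\sph[\eta^{-1}]\to\kw\to\Sigma^{4,0}\kw$.
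\item We have $\pi_*(\kw)=\Z/2[\beta]$ with $\deg\beta=4$, and $\KW=\kw[\beta^{-1}]$. The ring $\kw_*(\MSL)$ is polynomial over $\pi_*(\kw)$ on generators of degrees $4,8,\dots$.
\item There is a cofiber sequence $\Sigma^{1,1}\KQ\xrightarrow{\eta}\KQ\to\KGL$. On $\pi_{0,0}$ its second map is the rank $\GW(\C)\to\Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is \cite[Theorem 1.1]{BHop}. The localization at $2$ made there has no effect over $\C$, since $\pi_0(\sph[\eta^{-1}])=\W(\C)=\Z/2$. For (2) see \cite[\S1.2, Theorem 4.1(2)]{BHop}, and for (3) see \cite[Theorem 3.4]{RO16}.
\end{proof}

\subsection{Topological results}

\begin{theorem}[Quillen; Conner--Floyd]\label{app:top}\leavevmode
\begin{enumerate}
\item The map $\mathbb L\to\pi_{2*}(\MU)$ classifying the formal group law is an isomorphism.
\item We have $\pi_{8m+1}(\MSU)\cong(\Z/2)^{p(m)}$ for $m\geq0$, and all other odd homotopy groups of $\MSU$ vanish.
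\end{enumerate}
\end{theorem}
\begin{proof}
See \cite{Qui69} for (1), and \cite{CF} or \cite[Chapter X]{Sto} for (2).
\end{proof}

\begin{thebibliography}{EHKSY20}

\bibitem[Bac22]{Bac22} T.~Bachmann, \emph{$\eta$-periodic motivic stable homotopy theory over Dedekind domains}, J. Topol. \textbf{15} (2022), 950--971.

\bibitem[BHop20]{BHop} T.~Bachmann and M.~J.~Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem[BHoy21]{BH21} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[Bal05]{Bal05} P.~Balmer, \emph{Witt groups}, Handbook of K-theory, Springer, 2005, 539--576.

\bibitem[CP23]{CP23} G.~Chernykh and T.~Panov, \emph{$SU$-linear operations in complex cobordism and the $c_1$-spherical bordism theory}, Izv. RAN. Ser. Mat. \textbf{87}:4 (2023), 133--165.

\bibitem[CF66]{CF} P.~E.~Conner and E.~E.~Floyd, \emph{Torsion in $SU$-bordism}, Mem. Amer. Math. Soc. \textbf{60} (1966).

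\bibitem[EHKSY20]{EHKSY} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi \textbf{8} (2020), e14.

\bibitem[Gei04]{Gei04} T.~Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. \textbf{248} (2004), 773--794.

\bibitem[Hoy15]{Hoy15} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015), 173--226.

\bibitem[LYZ21]{LYZ} M.~Levine, Y.~Yang and G.~Zhao, \emph{Algebraic elliptic cohomology and flops II: $SL$-cobordism}, Adv. Math. \textbf{384} (2021), 107726.

\bibitem[Nan23]{Nan23} A.~Nandy, \emph{An interpolation between special linear and general algebraic cobordism $\MSL$ and $\MGL$}, arXiv:2310.15721.

\bibitem[NRZ26]{NRZ} A.~Nandy, O.~R\"ondigs and E.~Zolotarev, \emph{Slices of the special linear algebraic cobordism spectrum}, arXiv:2606.05020.

\bibitem[NZ26]{NZ} A.~Nandy and E.~Zolotarev, \emph{On the metalinear algebraic cobordism spectrum}, arXiv:2606.12001.

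\bibitem[PW22]{PW22} I.~Panin and C.~Walter, \emph{On the algebraic cobordism spectra $\mathbf{MSL}$ and $\mathbf{MSp}$}, Algebra i Analiz \textbf{34}:1 (2022), 144--187.

\bibitem[Qui69]{Qui69} D.~Quillen, \emph{On the formal group laws of unoriented and complex cobordism theory}, Bull. Amer. Math. Soc. \textbf{75} (1969), 1293--1298.

\bibitem[R{\O}16]{RO16} O.~R\"ondigs and P.~A.~{\O}stv{\ae}r, \emph{Slices of hermitian K-theory and Milnor's conjecture on quadratic forms}, Geom. Topol. \textbf{20} (2016), 1157--1212.

\bibitem[Spi20]{Spi20} M.~Spitzweck, \emph{Algebraic cobordism in mixed characteristic}, Homology Homotopy Appl. \textbf{22}:2 (2020), 91--103.

\bibitem[Sto68]{Sto} R.~E.~Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.

\bibitem[Voe98]{Voe98} V.~Voevodsky, \emph{$\A^1$-homotopy theory}, Doc. Math., Extra Vol. I (1998), 579--604.

\bibitem[Yak21]{Yak21} M.~Yakerson, \emph{The unit map of the algebraic special linear cobordism spectrum}, J. Inst. Math. Jussieu \textbf{20} (2021), 1905--1930.

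\bibitem[Zol24]{Zol} E.~Zolotarev, \emph{The geometric diagonal of the special linear algebraic cobordism}, arXiv:2409.16962.

\end{thebibliography}

\end{document}
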